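\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\fp}{\operatorname{f.p.}\!}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The two-thirds law at the tip of a hydraulic fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the third order non-local degenerate parabolic equation which governs a plane hydraulic fracture in a rock of zero toughness, with the physical cubic mobility. Formal asymptotics predict that, at distance $r$ behind a tip moving with speed $V$, the opening is of order $V^{1/3}r^{2/3}$. We prove this law, up to universal constants, for a class of weak solutions which we construct for all compactly supported data of finite energy. We also determine, up to a universal factor, the time at which the crack reaches any given point. This yields a necessary and sufficient condition for a waiting time, and shows that every crack ends up as a single interval of length comparable to $t^{1/6}$. The proofs rest on a pointwise identity which is specific to the cubic mobility, and on a monotonicity formula that it implies.
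\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:0}
\left\{\begin{array}{ll}
u_t+(u^3I(u)_x)_x=0 & \mbox{for } x\in\R,\ t>0,\\[3pt]
u(x,0)=u_0(x) & \mbox{for } x\in\R,
\end{array}\right.
\end{equation}
where $I=-\Lambda$, $\Lambda=(-\partial_{xx})^{1/2}$, and $u_0\ge0$ has compact support. This is the model of Khristianovic--Zheltov \cite{KZ} and Geertsma--de Klerk \cite{GK} for the opening $u$ of a crack filled with a viscous fluid. The right tip of the crack is located at
$$\ell(t)=\max\supp u(\cdot,t).$$
A basic prediction of the theory \cite{SS,Des} is that, when the rock has no toughness,
\begin{equation}\label{eq:law}
u(x,t)\approx \ell'(t)^{1/3}\,(\ell(t)-x)^{2/3}\qquad\mbox{near the tip.}
\end{equation}
This law is used to locate the front in numerical schemes \cite{PD}; see also the survey \cite{Det}.

The rigorous study of \eqref{eq:0}, with a general mobility $u^n$, was started by Imbert and Mellet \cite{IM1}. For $n\ge2$ their existence theorem excludes compactly supported data. They left open the finite speed of propagation and the waiting time phenomenon, and they reported the exponent $2/3$ and the perpetual growth of the crack on formal and numerical grounds. They later constructed self-similar solutions \cite{IM2}. Finite speed of propagation and sufficient conditions for a waiting time have been obtained for $n<2$ by De Nitti and Taranets \cite{DT}, by De Nitti, Lisini, Segatti and Taranets \cite{DLST}, and by Segatti and Taranets \cite{ST}. The $\alpha$-entropies of \cite{ST} are infinite for compactly supported data when $n=3$. Moreover, these works estimate the motion of the tip from above only. To our knowledge, \eqref{eq:law} has not been justified for general initial data.

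Since there is no comparison principle, the main difficulty is to show that a tip \emph{must} move. For the porous medium equation, two-sided estimates of this kind are classical \cite{ACK}. For the thin film equation $u_t+(u^nu_{xxx})_x=0$ with $2<n<3$, they are due to Fischer \cite{F}, who discovered monotonicity formulas with singular weights, and, in sharp form, to De Nitti and Fischer \cite{DF}. Those formulas come from repeated integration by parts, which is not available for $I$.

\paragraph{Integral inequalities.}
Our starting point is that, for smooth positive solutions, \eqref{eq:0} can be written
\begin{equation}\label{eq:key}
\frac{2u_t}{u^2}=\frac6\pi\int_\R\frac{\big(u(y)-u(x)-u_x(x)(y-x)\big)^2}{(y-x)^4}\,dy-\Lambda^3(u^2).
\end{equation}
This is a third order relative of the C\'ordoba--C\'ordoba identity \cite{CC}; another chain rule of this order is found in \cite{ST}. The integral in \eqref{eq:key} is at least $|u_x|^3/(3u)$, because $u$ stays non-negative where its tangent line does not. From this we derive two inequalities for small $q>0$. The first is a local version of
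$$\frac{d}{dt}\int u^q\,dx\ \ge\ c\int u^q|u_x|^3\,dx,$$
which is a counterpart of the $\alpha$-entropy inequalities of \cite{BBD,BP}. The second holds as long as $0\notin\supp u$:
\begin{equation}\label{eq:monointro}
\frac{d}{dt}\int \Phi u^q\,dx\ \ge\ c\int\Phi u^q\Big(|u_x|^3+\frac{u^3}{|x|^3}\Big)dx,\qquad \Phi(x)=\frac1{|x|(1+x^2)^q}.
\end{equation}
It is the non-local analogue of Fischer's formula.

\paragraph{Main results.}
We work with \emph{entropy solutions}, that is, non-negative weak solutions which satisfy the local entropy inequality (Definition \ref{def:sol}). Throughout, $u_0\ge0$ has compact support and mass $M=\int u_0\,dx\in(0,\infty)$. The first theorem provides such solutions.

\begin{theorem}\label{thm:1}
If $u_0\in H^{1/2}(\R)$, then \eqref{eq:0} has an entropy solution $u$. It conserves mass, and there is $g\in L^2(\R\times(0,\infty))$ such that $u_t=(u^{3/2}g)_x$ in the sense of distributions and, for all $t>0$,
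\begin{equation}\label{eq:energy}
\|u(t)\|^2_{\dot H^{1/2}}+2\int_0^t\!\!\int_\R g^2\,dx\,ds\le\|u_0\|^2_{\dot H^{1/2}}.
\end{equation}
\end{theorem}

The next results hold for \emph{every} entropy solution, and the constants $c,C>0$ in them are universal. The support is described by the maximal function
$$u^*(x,t)=\sup_{r>0}\frac1{r^2}\int_{x-r}^{x+r}u(y,t)\,dy,\qquad u_0^*=u^*(\cdot,0).$$

\begin{theorem}\label{thm:2}
The set $\supp u(\cdot,t)$ is compact and non-decreasing in $t$, and for all $t>0$
$$\big\{u_0^*>Ct^{-1/3}\big\}\ \subset\ \supp u(\cdot,t)\ \subset\ \overline{\big\{u_0^*>ct^{-1/3}\big\}}.$$
\end{theorem}

No assumption is made on the shape of $\supp u_0$, so the theorem also governs the merging of distinct cracks.

\begin{corollary}\label{cor}
The function $\ell$ is continuous and non-decreasing.

(i) The waiting time $T_*=\sup\{t\,;\,\ell(t)=\ell(0)\}$ satisfies
$$c\,u_0^*(\ell(0))^{-3}\le T_*\le C\,u_0^*(\ell(0))^{-3}.$$
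In particular, $T_*>0$ if and only if $\int_{\ell(0)-r}^{\ell(0)}u_0\,dx=O(r^2)$ as $r\to0$.

(ii) If $\supp u_0\subset[-L,L]$ and $t\ge CL^6M^{-3}$, then $\supp u(\cdot,t)$ is an interval and $cM^{1/2}t^{1/6}\le\ell(t)\le CM^{1/2}t^{1/6}$.
\end{corollary}

Our main result is the law \eqref{eq:law}. We denote the mean and the maximal opening near the tip by
$$\bar u(r,t)=\frac1r\int_{\ell(t)-r}^{\ell(t)}u(x,t)\,dx,\qquad \hat u(r,t)=\|u(\cdot,t)\|_{L^\infty(\ell(t)-r,\ell(t))}.$$

\begin{theorem}\label{thm:3}
(i) At every time $t$ at which $\ell$ has a finite right derivative $V$, hence at almost every time,
$$cV^{1/3}\le\liminf_{r\to0}\frac{\bar u(r,t)}{r^{2/3}}\le\limsup_{r\to0}\frac{\bar u(r,t)}{r^{2/3}}\le CV^{1/3}.$$
(ii) For all $0\le t_1<t_2$, with $\Delta=\ell(t_2)-\ell(t_1)$,
$$c\Delta\le\liminf_{r\to0}\int_{t_1}^{t_2}\Big(\frac{\bar u(r,t)}{r^{2/3}}\Big)^3dt\le\limsup_{r\to0}\int_{t_1}^{t_2}\Big(\frac{\hat u(r,t)}{r^{2/3}}\Big)^3dt\le C\Delta.$$
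\end{theorem}

By (ii), the exponent is exactly $2/3$, in an $L^3$ sense in time, on every time interval during which the tip advances. We do not obtain the prefactor of the travelling wave \eqref{eq:tw}, nor uniqueness of entropy solutions. We also do not know whether $\ell$ is absolutely continuous; statement (ii) accounts for all of its motion in either case.

The way Theorem \ref{thm:2} is deduced from the integral inequalities follows the strategy of \cite{DF}: smallness of the mass is propagated across scales, and the flux is controlled by the entropy production. The use of a differential inequality to bound arrival times goes back to \cite{CS,F}.

\paragraph{Organization of the article.}
Section \ref{sec:phys} recalls the model. Section \ref{sec:pre} contains the functional inequalities and the definition of entropy solutions. A discretized problem is solved in Section \ref{sec:disc}. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3}. Two technical lemmas are proved in the appendices.

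\section{The physical model}\label{sec:phys}

In suitable units, plane strain elasticity gives the fluid pressure $p=\Lambda u$, and Poiseuille's law gives the flux $-u^3p_x$. Conservation of mass then reads $u_t=(u^3p_x)_x$, which is \eqref{eq:0}; see \cite[Section 2]{IM1}.

When the toughness vanishes, the equation holds on the whole line. One must then discard solutions with square root tips, such as the stationary crack $(1-x^2)_+^{1/2}$. Condition (a) of Definition \ref{def:sol} does so. Since $\Lambda(x_+^\gamma)=\gamma\cot(\pi\gamma)x^{\gamma-1}$ for $x>0$ and $0<\gamma<1$, the equation has the travelling waves
\begin{equation}\label{eq:tw}
u(x,t)=\Big(\tfrac{9\sqrt3}{2}V\Big)^{1/3}(Vt-x)_+^{2/3},
\end{equation}
which are the origin of \eqref{eq:law}. Finally, the equation is invariant under
\begin{equation}\label{eq:scaling}
u\longmapsto\lambda u(x_0+Rx,\,t_0+\lambda^3R^3t),\qquad\lambda,R>0.
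\end{equation}
In particular $u_R(x,t)=R^{-1}u(Rx,t)$ is a solution on the same time interval as $u$.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $\jp x=(1+x^2)^{1/2}$ and $J=(-3,3)$. Given $u\ge0$ and $0<q\le1/8$, we set
$$m=3+q,\qquad w=u^{m/3}.$$
In integrals with respect to $y$ or to $(x,y)$, we always use the abbreviations
$$h=y-x,\qquad a=u(x),\qquad b=u(y).$$
The constants in this section do not depend on $q$.

If an integral restricted to $\{|h|>\delta\}$ equals $c_3\delta^{-3}+c_1\delta^{-1}+c_0+o(1)$ as $\delta\to0$, its \emph{finite part} is $c_0$. The finite part is linear and commutes with dilations. For double integrals, it is unchanged by exchanging $x$ and $y$. For smooth periodic $f$, the singular integral formula for $\Lambda$ and its derivatives read
\begin{equation}\label{eq:kernels}
\begin{gathered}
\fp\int\frac{f(y)}{h^2}dy=-\pi\Lambda f,\qquad \fp\int\frac{f(y)}{h^3}dy=-\frac\pi2(\Lambda f)_x,\\
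\fp\int\frac{f(y)}{h^4}dy=\frac\pi6\Lambda^3f,
\end{gathered}
\end{equation}
and the expansions in $\delta$ are uniform in $x$. All three finite parts vanish when $f$ is constant.

\subsection{A pointwise identity}

\begin{lemma}\label{lem:id}
Let $u$ be smooth, positive and periodic. Set $p=\Lambda u$ and $Y=b-a-u_x(x)h$. Then
$$(u^3p_x)_x=\frac{u^2}2\Big(\frac6\pi\int\frac{Y^2}{h^4}dy-\Lambda^3(u^2)\Big)\qquad\mbox{and}\qquad\int\frac{aY^2}{h^4}dy\ge\frac13|u_x|^3.$$
\end{lemma}

\begin{proof}
Expand $Y^2=b^2-2ab-2u_xhb+(a+u_xh)^2$. By \eqref{eq:kernels},
$$\frac6\pi\int\frac{Y^2}{h^4}dy=\Lambda^3(u^2)-2u\Lambda^3u+6u_xp_x.$$
The identity follows, since $p_{xx}=-\Lambda^3u$.

For the inequality, assume $u_x(x)\ne0$ and let $h_0=a/|u_x|$. On the half-line where $u_xh<-a$, we have $Y\ge|u_x|(|h|-h_0)\ge0$ because $b\ge0$. It remains to note that $\int_{h_0}^\infty(h-h_0)^2h^{-4}dh=1/(3h_0)$.
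\end{proof}

\subsection{Flux and entropy production}

Let $\mu=2(1+q)/(2+q)$ and
$$F(a,b)=\mu a^{2+q}b-a^2b^{1+q},\qquad G(a,b)=\frac{\mu}{1-q}a^{2+q}b-a^2b^{1+q}.$$
Both functions vanish identically when $q=0$. Let $A$ be the antisymmetric function such that $A(a,b)=F(a,b)-F(a,a)$ for $b\ge a$, and let
$$\rho(a,b)=F(a,b)-F(a,a)-A(a,b).$$
Then $\rho=0$ for $b\ge a$. We have $\partial_1\partial_2F(s,t)=2(1+q)s(s^q-t^q)$, so that for $b<a$
$$\rho=F(a,b)+F(b,a)-F(a,a)-F(b,b)=-(1+q)\int_b^a\!\!\int_b^a(s-t)(s^q-t^q)\,ds\,dt.$$
Using $|s^q-t^q|\le qa^q|\log(s/t)|$, we deduce
\begin{equation}\label{eq:rho}
|\rho(a,b)|\le Cq\,a^{q-1}(a-b)_+^4.
\end{equation}

For $\phi\in C_c^\infty(\R)$, we set $B_\phi(x,y)=\phi(y)-\phi(x)-\phi'(x)h$ and
\begin{align*}
\mathcal J_\phi[u]&=-\frac2\pi\fp\iint\frac{\phi(x)a^3b}{h^3},\qquad
\mathcal S_\phi[u]=-\fp\iint\frac{B_\phi(x,y)\,a^2b^{1+q}}{h^4},\\
\mathcal E_\phi[u]&=\fp\iint\frac{\phi(x)A(a,b)+h\phi'(x)G(a,b)}{h^4},\\
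\mathcal D_\phi[u]&=\frac14\int\phi|w_x|^3dx+\mathcal S_\phi[u]+\mathcal E_\phi[u].
\end{align*}
By \eqref{eq:kernels}, $\mathcal J_\phi[u]=\int\phi u^3p_x\,dx$ when $u$ is smooth and periodic. The following lemma, proved in Appendix \ref{app:A}, shows that $\mathcal J$, $\mathcal S$ and $\mathcal E$ involve only $2/3$ of a derivative. It extends to any $\phi$ by translation and partition of unity.

\begin{lemma}\label{lem:two}
Let $\supp\phi\subset[-2,2]$, and set $\mathcal N[w]=\|w\|^3_{W^{2/3,3}(J)}+\int w^3\jp x^{-5}dx$. The finite parts exist whenever the right-hand sides below are finite, and
\begin{align*}
|\mathcal S_\phi[u]|+q^{-1}|\mathcal E_\phi[u]|&\le C\|\phi\|_{C^4}\,\mathcal N[w],\\
|\mathcal J_\phi[u]|&\le C\|\phi\|_{C^4}\Big(\|u^{4/3}\|^3_{W^{2/3,3}(J)}+\Big(\int u\jp x^{-3}dx\Big)^4\Big).
\end{align*}
If $u^k\to u$ in $L^4(\jp x^{-2}dx)$ and $w^k\to w$ in $W^{3/4,3}(J)$, then the three functionals converge.
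\end{lemma}

We shall combine it with interpolation inequalities, proved in Appendix \ref{app:B}. Set
$$\sigma=\frac{2+q}{5+q},\qquad\theta=\frac5{5+q},\qquad\nu=\frac{5-q}{5+q}.$$
These three numbers are less than $1$, and they satisfy $m\theta+\nu=4$ and $q\theta+\nu>1$.

\begin{lemma}\label{lem:GN}
On a fixed bounded interval, let $X=\|w\|^3_{W^{1,3}}$ and $N=\|u\|_{L^1}$. Then
\begin{gather*}
\|w\|^3_{W^{2/3,3}}\le CX^{2/3}\|w\|_{L^3},\qquad\|w\|^3_{L^3}\le CX^\sigma N^{m(1-\sigma)},\\
\|u^{4/3}\|^3_{W^{2/3,3}}\le CX^\theta N^\nu.
\end{gather*}
\end{lemma}

\begin{proposition}[Entropy production]\label{prop:ent}
If $q$ is small enough, then for every smooth positive periodic $u$ and every non-negative $\phi\in C_c^\infty(\R)$,
$$Q:=\int\phi\,u^{q-1}(u^3p_x)_x\,dx\ \ge\ \frac{3(1-q)}{2\pi}\,\mathcal D_\phi[u].$$
\end{proposition}

\begin{proof}
We compute $Q$ in two ways. First we use Lemma \ref{lem:id} and \eqref{eq:kernels}, and exchange $x$ and $y$ in the last term:
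\begin{equation}\label{eq:Q1}
\frac\pi3Q=\iint\frac{\phi(x)a^{1+q}Y^2}{h^4}-\fp\iint\frac{\phi(y)a^2b^{1+q}}{h^4}.
\end{equation}
Next, we write $u^{q-1}(u^3p_x)_x=\frac3{2+q}(u^{2+q})_xp_x-u^{2+q}\Lambda^3u$ and integrate by parts:
$$Q=\frac{1-q}{2+q}\int\phi u^{2+q}\Lambda^3u\,dx-\frac3{2+q}\int\phi'u^{2+q}p_x\,dx.$$
By \eqref{eq:kernels}, this means that
\begin{equation}\label{eq:Q2}
\frac{\pi(1+q)}{3(1-q)}Q=\mu\,\fp\iint\Big(\phi(x)+\frac{h\phi'(x)}{1-q}\Big)\frac{a^{2+q}b}{h^4}.
\end{equation}
We add \eqref{eq:Q1} and \eqref{eq:Q2}, and substitute $\phi(y)=B_\phi+\phi(x)+h\phi'(x)$ and $F=F(a,a)+A+\rho$. The term $\phi(x)F(a,a)h^{-4}$ has zero finite part, so
$$\frac{2\pi}{3(1-q)}Q=\iint\phi(x)\frac{a^{1+q}Y^2+\rho(a,b)}{h^4}+\mathcal S_\phi[u]+\mathcal E_\phi[u].$$

It remains to absorb $\rho$. Since $(a-b)_+\le\min(a,|u_xh|+|Y|)$, we have
$$(a-b)_+^4\le C\min(a,|u_xh|)^4+Ca^2Y^2.$$
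Moreover $\int\min(a,|u_xh|)^4h^{-4}dh=\frac83a|u_x|^3$. Hence \eqref{eq:rho} and Lemma \ref{lem:id} give
$$\int|\rho|h^{-4}dy\le Cq\int a^{1+q}Y^2h^{-4}dy.$$
Using Lemma \ref{lem:id} once more, we obtain for small $q$
$$\int\frac{a^{1+q}Y^2+\rho}{h^4}dy\ge\frac{1-Cq}3\,u^q|u_x|^3\ge\frac14|w_x|^3.\qedhere$$
\end{proof}

\subsection{A singular weight}

Recall that $\Phi(x)=|x|^{-1}(1+x^2)^{-q}$, and set
$$P[u]=\int\Phi\Big(|w_x|^3+\frac{w^3}{|x|^3}\Big)dx.$$
The next result is the source of \eqref{eq:monointro}. Its mechanism is visible for $q=0$. In that case $B_\Phi=h^2/(x^2y)$ for $x,y>0$. So, for $u$ supported in $(0,\infty)$, the functional $\mathcal S$ reduces to $\pi\int v^2\Lambda v\,dx\ge0$, with $v=u/x$.

\begin{proposition}[Positivity]\label{prop:pos}
Let $q$ be small enough. Let $u\ge0$ have compact support in $\R\setminus\{0\}$, with $w\in W^{1,3}(\R)$. If $\phi\in C_c^\infty(\R)$ equals $\Phi$ near $\supp u$, then $\mathcal D_\phi[u]\ge\frac18P[u]$.
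\end{proposition}

\begin{proof}
The integrands of $\mathcal S_\phi$ and $\mathcal E_\phi$ vanish when $ab=0$. These functionals therefore depend only on the values of $\phi$ near $\supp u$.

\paragraph{Step 1: the term $\mathcal E_\phi$.}
Choose $\zeta\in C_c^\infty(\{1/2<|x|<2\})$ with $\sum_{j\in\mathbb Z}\zeta(2^{-j}x)=1$ for $x\neq0$, and let $\phi_j=\Phi\,\zeta(2^{-j}\cdot)$. Then $\mathcal E_\phi[u]$ is a finite sum of terms $\mathcal E_{\phi_j}[u]$. Lemma \ref{lem:two}, rescaled by $2^j$, gives
$$|\mathcal E_{\phi_j}[u]|\le Cq\,\Phi(2^j)\Big(\int_{|x|<3\cdot2^j}|w_x|^3dx+2^{-3j}\int w^3\jp{2^{-j}x}^{-5}dx\Big).$$
We have $\Phi(2^j)\le\Phi(x)|x|2^{-j}$ if $2^j\ge|x|$, and $\Phi(2^j)\le\Phi(x)(|x|2^{-j})^{1+2q}$ otherwise. Summing the resulting geometric series, we get
\begin{equation}\label{eq:E}
|\mathcal E_\phi[u]|\le Cq\,P[u].
\end{equation}

\paragraph{Step 2: the term $\mathcal S_\phi$.}
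We use a ground state substitution, as in the proof of fractional Hardy inequalities \cite{FS}. For a weight $\Psi$, let
$$B^+_\Psi(x,y)=B_\Psi(x,y)\ \mbox{ if }xy>0,\qquad B^+_\Psi(x,y)=\Psi(y)\ \mbox{ if }xy<0.$$
On each half-line, $(\log\Phi)''\ge x^{-2}-2q(1+x^2)^{-2}>0$. Hence $\Phi$ is convex there, and $B^+_\Phi\ge0$. When $xy<0$ we have $\Phi(x)+\Phi'(x)h\ge0$. Hence $B_\Phi\le B_\Phi^+$.

Young's inequality gives
$$a^2b^{1+q}\le W:=\frac2m\,a^m\Big|\frac yx\Big|^{1+q}+\frac{1+q}m\,b^m\Big|\frac xy\Big|^2.$$
Let $v=w|x|^{-m/3}$, which belongs to $W^{1,3}(\R)$. Near the diagonal, $W-a^2b^{1+q}$ is $O\big((v(x)-v(y))^2\big)$ and $B^+_\Phi$ is $O(h^2)$. So the non-negative function $B^+_\Phi(W-a^2b^{1+q})h^{-4}$ is integrable there, and we may compare finite parts:
$$\mathcal S_\phi[u]\ge-\fp\iint\frac{B_\Phi^+W}{h^4}=\int\Big(\frac2mV_1(x)+\frac{1+q}mV_2(x)\Big)\frac{\Phi w^3}{|x|^3}\,dx.$$
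Here we have integrated the first term of $W$ in $y$ and the second one in $x$. With $\Psi(t)=\Phi(xt)/\Phi(x)$, this gives
$$V_1(x)=-\fp\int\frac{|t|^{1+q}B^+_\Psi(1,t)}{(t-1)^4}dt,\qquad V_2(x)=-\fp\int\frac{t^2B^+_\Psi(t,1)}{(t-1)^4}dt,$$
where the finite parts are taken at $t=1$.

As $q\to0$, the function
$$\Psi(t)=\frac1{|t|}\Big(\frac{1+x^2}{1+x^2t^2}\Big)^q$$
converges to $1/|t|$ in $C^4_{loc}(\R\setminus\{0\})$, uniformly in $x$. Also $\Psi+|t\Psi'|\le C|t|^{-1}\max(1,|t|^{-2q})$. So the integrands of $V_1,V_2$ are $O(|t|^{-2q})$ at $0$ and $O(|t|^{q-2})$ at infinity. It follows that $V_1$ and $V_2$ converge uniformly to their values for $q=0$. For $\Psi=1/|t|$ and $t>0$, we have $B_\Psi(1,t)=(t-1)^2/t$ and $B_\Psi(t,1)=(t-1)^2/t^2$. The two limits are therefore
\begin{align*}
-\fp\int_0^\infty\frac{dt}{(t-1)^2}-\int_{-\infty}^0\frac{dt}{(t-1)^4}&=1-\frac13,\\
-\fp\int_0^\infty\frac{dt}{(t-1)^2}-\int_{-\infty}^0\frac{t^2\,dt}{(t-1)^4}&=1-\frac13.
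\end{align*}
Thus $\mathcal S_\phi[u]\ge\frac12\int\Phi w^3|x|^{-3}dx$ for small $q$. Together with \eqref{eq:E}, this gives $\mathcal D_\phi[u]\ge(\frac14-Cq)P[u]$.
\end{proof}

\subsection{Entropy solutions}

We fix $q_0\in(0,1/8]$ such that Propositions \ref{prop:ent} and \ref{prop:pos} hold for $q\le q_0$.

\begin{definition}\label{def:sol}
A non-negative function $u\in C([0,\infty);L^1(\R))$ with $u(0)=u_0$ is an \emph{entropy solution} of \eqref{eq:0} if the following hold for all $q\in(0,q_0]$ and all $0\le s<t$.
\begin{itemize}
\item[(a)] $\displaystyle\sup_{x_0\in\R}\int_0^t\|w\|^3_{W^{1,3}(x_0-1,x_0+1)}\,d\tau<\infty$.
\item[(b)] For all $\phi\in C_c^\infty(\R)$,
$$\int\phi u(t)\,dx-\int\phi u(s)\,dx=-\int_s^t\mathcal J_{\phi'}[u]\,d\tau.$$
\item[(c)] For all non-negative $\phi\in C_c^\infty(\R)$,
$$\int\phi u(t)^qdx-\int\phi u(s)^qdx\ge\frac{3q(1-q)}{2\pi}\int_s^t\mathcal D_\phi[u]\,d\tau.$$
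\end{itemize}
\end{definition}

By (a) and Lemmas \ref{lem:two} and \ref{lem:GN}, all these integrals are finite. The class of entropy solutions is invariant under \eqref{eq:scaling} with $t_0\ge0$, and under $x\mapsto-x$.

\section{A discretized problem}\label{sec:disc}

As in \cite{IM1}, we use an implicit time discretization, together with the regularization and the entropy of Bernis and Friedman \cite{BF}. The additional observation is that each step has a strictly positive solution, so that the regularization can be removed before the time step tends to zero.

\begin{proposition}[The stationary problem]\label{prop:stat}
Let $\T$ be a circle of any length, $\tau>0$, and let $f$ be smooth and positive on $\T$. There is a smooth positive function $u$ on $\T$ such that, with $p=\Lambda u$,
\begin{equation}\label{eq:stat}
u-\tau(u^3p_x)_x=f.
\end{equation}
It satisfies $\int_\T u=\int_\T f$ and $\|u\|^2_{\dot H^{1/2}}+2\tau\int_\T u^3p_x^2\le\|f\|^2_{\dot H^{1/2}}$.
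\end{proposition}

\begin{proof}
Let $M_\eps(s)=s_+^3+\eps$. Given $z\in C(\T)$, the Lax--Milgram theorem provides a unique $u\in H^2(\T)$, with the same mean as $f$, such that
$$\int u\Lambda v+\tau\int M_\eps(z)(\Lambda u)_x(\Lambda v)_x=\int f\Lambda v\qquad\mbox{for all }v\in H^2(\T).$$
It is bounded in $H^2$ independently of $z$. The map $z\mapsto u$ is continuous and compact on $C(\T)$, so it has a fixed point $u_\eps$ by Schauder's theorem. This function solves \eqref{eq:stat} weakly, with $M_\eps(u_\eps)$ in place of $u^3$.

Define $\Theta_\eps$ by $\Theta_\eps''=1/M_\eps$ and $\Theta_\eps(1)=\Theta_\eps'(1)=0$. As $\eps\downarrow0$, it increases to $\Theta_0$, which equals $\frac1{2s}+\frac s2-1$ for $s>0$ and $+\infty$ for $s\le0$. Testing with $\Theta_\eps'(u_\eps)$ and using convexity, we find
$$\int\Theta_\eps(u_\eps)+\tau\|u_\eps\|^2_{\dot H^{3/2}}\le\int\Theta_0(f).$$
So a subsequence converges uniformly to some $u\in H^{3/2}(\T)$, with $u\ge0$ and $\int1/u<\infty$.

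The Cauchy--Schwarz inequality applied to the Fourier series of $u$ gives
$$|u(x+h)-u(x)|\le C\|u\|_{H^{3/2}}|h|\,\big|\log|h|\big|^{1/2}\qquad\mbox{for small }h.$$
The reciprocal of this modulus is not integrable at $0$. Therefore $u$ has no zero, and $M_\eps(u_\eps)$ is bounded from below for small $\eps$. Taking $v=u_\eps$ then bounds $u_\eps$ in $H^2$, and $u$ solves \eqref{eq:stat}.

Finally, if $u\in H^j$ with $j\ge2$, the equation gives $p_x\in H^j$, that is, $u\in H^{j+2}$. So $u$ is smooth. The last two assertions follow by testing with $1$ and with $p$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

Let $k$ be a large integer, $\T_k=\R/k\mathbb Z$, and let $\varrho_k\ge0$ be a standard mollifier of width $1/k$. Set
$$f^k=k^{-2}+\sum_{j\in\mathbb Z}(u_0*\varrho_k)(\cdot+jk).$$
Its mass on $\T_k$ is $M+1/k$. Its $\dot H^{1/2}(\T_k)$ seminorm is at most $\|u_0\|_{\dot H^{1/2}}$, because $\int f_1\Lambda f_2\le0$ for non-negative $f_1,f_2$ with disjoint supports.

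We apply Proposition \ref{prop:stat} repeatedly with $\tau=1/k$, starting from $f^k$. Let $u^k(t)$ be the $j$-th iterate for $t\in(\frac{j-1}k,\frac jk]$, viewed as a periodic function on $\R$. When $s$ and $t$ are multiples of $1/k$, the function $u^k$ satisfies (b). It also satisfies (c), by Proposition \ref{prop:ent} and the concavity inequality $u^q-f^q\ge qu^{q-1}(u-f)$. At the same times it satisfies \eqref{eq:energy} on $\T_k$, with $g^k=(u^k)^{3/2}(\Lambda u^k)_x$.

\paragraph{Step 1: Compactness.}
Recall that $\|u\|^2_{\dot H^{1/2}(\T_k)}=\frac1{2\pi}\int_{\T_k}\int_\R(a-b)^2h^{-2}\,dy\,dx$. The mass and energy estimates therefore bound $u^k(t)$ in $H^{1/2}$, and hence in $L^4$, of every unit interval. The bound is uniform in $k$, in $t$ and in the interval. Consequently
$$\mathcal J_\phi[u^k]=\int\phi\,(u^k)^{3/2}g^k\,dx$$
is bounded in $L^2(0,\infty)$, and
$$\Big|\int\phi\,(u^k(t)-u^k(s))\,dx\Big|\le C_\phi(|t-s|+1/k)^{1/2}.$$
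By Ascoli's theorem, a subsequence converges in $L^4(\jp x^{-2}dx)$, locally uniformly in $t$. The limit $u\ge0$ is continuous in time with values in that space, and $u(0)=u_0$. We may also assume that $g^k\rightharpoonup g$ in $L^2_{loc}$. Then $u_t=(u^{3/2}g)_x$, and lower semicontinuity gives \eqref{eq:energy} and $\int u(t)\le M$.

In particular $u\in L^\infty(0,\infty;L^3(\R))$, so $u^{3/2}g$ is integrable on $\R\times(0,T)$ for every $T$. It follows that mass is conserved. Together with local continuity, this gives $u\in C([0,\infty);L^1(\R))$.

\paragraph{Step 2: Entropy estimate.}
Fix $q\le q_0$ and an integer $T$. The quantity
$$E_k=\sup_{x_0}\int_0^T\!\!\int_{x_0-1}^{x_0+1}|w^k_x|^3\,dx\,dt$$
is finite by periodicity. We apply (c) to the translates of a fixed cut-off function. Lemma \ref{lem:two}, the first inequality of Lemma \ref{lem:GN} and the uniform $L^4$ bound give $E_k\le C+CE_k^{2/3}$, with $C$ independent of $k$. So $E_k$ is bounded, and $u$ satisfies (a).

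\paragraph{Step 3: Passing to the limit.}
The sequence $w^k$ is bounded in $L^3(0,T;W^{1,3}_{loc})$ and converges in $L^\infty(0,T;L^3_{loc})$. By interpolation it converges in $L^3(0,T;W^{3/4,3}_{loc})$. Along a further subsequence, it converges in $W^{3/4,3}_{loc}$ for almost every $t$. By Lemma \ref{lem:two}, $\mathcal J_\phi[u^k]$, $\mathcal S_\phi[u^k]$ and $\mathcal E_\phi[u^k]$ converge for almost every $t$.

The first of these sequences is bounded in $L^2(0,T)$. The other two are bounded in $L^{3/2}(0,T)$, by Lemmas \ref{lem:two} and \ref{lem:GN}. Hence all three converge in $L^1(0,T)$. The remaining term $\iint\phi|w^k_x|^3$ is weakly lower semicontinuous. Approximating $s$ and $t$ by multiples of $1/k$, we obtain (b) and (c). \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

Let $u$ be an entropy solution.

\paragraph{Step 1: The support does not shrink.}
Let $\tilde w=u^{1+q_0/3}$. For $q\le q_0$ we have $w=\tilde w^\kappa$ with $\kappa\in[3/4,1]$, so $|w(x)-w(y)|\le|\tilde w(x)-\tilde w(y)|^\kappa$. Since $|h|^{3\kappa-3}$ is locally integrable, uniformly in $\kappa$, this yields
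$$\mathcal N[w]\le C\Big(1+\|\tilde w\|^3_{W^{1,3}(J)}+\int\tilde w^3\jp x^{-5}dx\Big).$$
The right-hand side is locally integrable in time and does not depend on $q$. By Lemma \ref{lem:two}, $\int_s^t\mathcal D_\phi[u]\,d\tau$ is thus bounded from below as $q\to0$. Letting $q\to0$ in (c), we get
$$\int_{\{u(t)>0\}}\phi\,dx\ge\int_{\{u(s)>0\}}\phi\,dx\qquad\mbox{for all }\phi\ge0\mbox{ and }s<t.$$
So $\{u(s)>0\}\subset\{u(t)>0\}$ up to a null set, and $\supp u(s)\subset\supp u(t)$. In particular $u(t)$ never vanishes identically.

From now on we take $q=q_0$.

\paragraph{Step 2: Estimates at all scales.}
Fix $r>0$ and $T\in(0,1]$. Recall that $u_R(x,t)=R^{-1}u(Rx,t)$, and let $w_R=u_R^{m/3}$. We set
$$\lambda_r(t)=\sup_{R\ge r}\frac1{R^2}\int_{-R}^Ru(t)\,dx=\sup_{R\ge r}\int_{-1}^1u_R(t)\,dx,$$
which is a continuous function of $t$, and
$$\alpha=\sup_{t\le T}\lambda_r(t),\qquad\beta=\sup_{R\ge r}\int_0^T\|w_R\|^3_{W^{1,3}(-1,1)}dt.$$
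Note that
$$\|w_R\|^3_{W^{1,3}(-1,1)}=R^{-1-q}\int_{-R}^R(|w_x|^3+R^{-3}w^3)\,dx,$$
so $\beta$ is finite by (a). Let $\psi$ be a fixed smooth function with $\mathbf 1_{[-1,1]}\le\psi\le\mathbf 1_{[-2,2]}$.

\begin{lemma}\label{lem:scales}
For all $R\ge r$ and $s,t\in[0,T]$,
\begin{equation}\label{eq:mass}
\Big|\int\psi u_R(t)\,dx-\int\psi u_R(s)\,dx\Big|\le C\beta^\theta\alpha^\nu.
\end{equation}
Moreover $\beta\le C(\alpha^q+\alpha^m)$.
\end{lemma}

\begin{proof}
Let $\beta_0=\sup_{R\ge r}\int_0^T\int_{-1}^1w_R^3$, so that $\beta_0\le\beta$. For $K\ge1$, the bounds on $u_{KR}$ mean that
$$\int_{-K}^Ku_R\le K^2\alpha,\qquad\int_0^T\!\!\int_{-K}^K|\partial_xw_R|^3\le K^{1+q}\beta,\qquad\int_0^T\!\!\int_{-K}^Kw_R^3\le K^{4+q}\beta_0.$$
Summing over dyadic values of $K$, we find
$$N(t):=\int u_R\jp x^{-3}dx\le C\alpha,\qquad\int_0^T\!\!\int w_R^3\jp x^{-5}dx\,dt\le C\beta_0.$$
So $X(t):=\|w_R\|^3_{W^{1,3}(J)}+\int w_R^3\jp x^{-5}dx$ satisfies $\int_0^TX\,dt\le C\beta$.

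H\"older's inequality gives $N^m\le CX$, hence $N^4\le CX^\theta N^\nu$. Lemmas \ref{lem:two} and \ref{lem:GN} then yield $|\mathcal J_{\psi'}[u_R]|\le CX^\theta N^\nu$. Since $\theta<1$ and $T\le1$, \eqref{eq:mass} follows from (b).

Next, we apply (c) to $u_R$ with $\phi=\psi$. Since $\int\psi u_R^q\,dx\le C\alpha^q$, the same two lemmas give
$$\int_0^T\!\!\int_{-1}^1|\partial_xw_R|^3\le C\alpha^q+C\int_0^T\mathcal N[w_R]\,dt\le C\alpha^q+C\beta^{2/3}\beta_0^{1/3}.$$
We take the supremum over $R$ and use Young's inequality, to get $\beta\le C\alpha^q+C\beta_0$. By Lemma \ref{lem:GN}, $\beta_0\le C\beta^\sigma\alpha^{m(1-\sigma)}$. A second use of Young's inequality concludes the proof.
\end{proof}

\paragraph{Step 3: The second inclusion.}

\begin{proposition}[Persistence]\label{prop:pers}
There is a universal $c_0>0$ such that, for every $r>0$,
$$\tfrac15\lambda_r(0)\le\lambda_r(t)\le5\lambda_r(0)\qquad\mbox{for }0\le t\le c_0\lambda_r(0)^{-3}.$$
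\end{proposition}

\begin{proof}
By \eqref{eq:scaling} we may assume that $\lambda_r(0)=\eps$, where $\eps\le1/5$ is a small universal constant, and prove the claim for $t\le1$.

Suppose that $\alpha\le5\eps$ for some $T\le1$. By Lemma \ref{lem:scales}, the left-hand side of \eqref{eq:mass} is at most $C\eps^{q\theta+\nu}$. Since $q\theta+\nu>1$, this is less than $\eps/5$ if $\eps$ is small. Also $\int_{-1}^1u_R\le\int\psi u_R\le4\lambda_r$ for $R\ge r$. Hence, for $t\le T$,
$$\lambda_r(t)\le4\eps+\eps/5\qquad\mbox{and}\qquad\eps\le4\lambda_r(t)+\eps/5.$$
By continuity, $\lambda_r$ cannot reach $5\eps$ on $[0,1]$, and both inequalities hold there.
\end{proof}

By translation, the proposition holds around any point $x_0$. Suppose that $u_0^*(x_0)\le(c_0/t)^{1/3}$. Letting $r\to0$, we obtain $u^*(x_0,t)\le5u_0^*(x_0)<\infty$. If $x_0$ is a Lebesgue point of $u(t)$, this forces $u(x_0,t)=0$. The second inclusion follows. Since $u_0^*(x)\le M\operatorname{dist}(x,\supp u_0)^{-2}$, the support of $u(t)$ is compact.

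\paragraph{Step 4: The monotonicity formula.}
Assume that $0\notin\supp u(T)$, for some $T>0$. By Steps 1 and 3, the supports of $u(t)$ for $t\le T$ lie in a fixed compact subset of $\R\setminus\{0\}$. Hence
$$Z(t)=\int\Phi u(t)^qdx$$
is positive and continuous on $[0,T]$. Condition (c) and Proposition \ref{prop:pos} give
\begin{equation}\label{eq:mono}
Z(t)-Z(s)\ge c\int_s^tP[u]\,d\tau\qquad\mbox{for }0\le s<t\le T.
\end{equation}
The function $\Phi|x|^q$ is integrable, both at $0$ and at infinity. Thus
\begin{equation}\label{eq:holder}
Z\le\Big(\int\frac{\Phi u^m}{|x|^3}dx\Big)^{q/m}\Big(\int\Phi|x|^qdx\Big)^{3/m}\le CP[u]^{q/m},
\end{equation}
and the constant does not depend on the distance from $0$ to the support. By \eqref{eq:mono}, $Z$ is non-decreasing and $dZ\ge cP[u]\,dt$ as measures. The chain rule for continuous monotone functions and \eqref{eq:holder} then give
\begin{equation}\label{eq:ode}
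Z(s)^{-3/q}-Z(t)^{-3/q}\ge c\,(t-s),\qquad\log\frac{Z(t)}{Z(s)}\ge c\int_s^tP[u]^{3/m}d\tau.
\end{equation}

\paragraph{Step 5: The first inclusion.}
By \eqref{eq:scaling}, it is enough to prove that $0\notin\supp u(2)$ implies $u_0^*(0)\le C$.

Step 4 applies to every $u_R$, on the time interval $[0,2]$. The first inequality in \eqref{eq:ode} gives $Z(1)\le C$, and then \eqref{eq:mono} gives $\int_0^1P[u_R]\,dt\le C$. Since $\Phi$ is bounded from below on $(-1,1)$, we conclude that $\beta\le C$ in Step 2, for $T=1$ and any $r>0$.

By H\"older's inequality, $\int_0^1\int\psi u_R\,dx\,ds\le C\beta^{1/m}$ for $R\ge r$. Averaging \eqref{eq:mass} over $s\in(0,1)$, we therefore get
$$\alpha\le C\beta^{1/m}+C\beta^\theta\alpha^\nu\le C+C\alpha^\nu.$$
As $\alpha$ is finite and $\nu<1$, we obtain $\lambda_r(0)\le\alpha\le C$. Letting $r\to0$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}

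\subsection{Time needed to cover a given distance}

For $d\ge0$ we have
\begin{equation}\label{eq:ustar}
u^*(\ell(t)+d,t)=\sup_{R>0}\frac{R\,\bar u(R,t)}{(R+d)^2}.
\end{equation}
This expression is non-increasing and right-continuous in $d$. Theorem \ref{thm:2}, applied with initial time $t$, thus gives for all $\tau>0$ and $d\ge0$
\begin{align}
u^*(\ell(t)+d,t)\le c\tau^{-1/3}\quad&\Longrightarrow\quad\ell(t+\tau)\le\ell(t)+d,\label{eq:T1}\\
\ell(t+\tau)\le\ell(t)+d\quad&\Longrightarrow\quad u^*(\ell(t)+d,t)\le C\tau^{-1/3}.\label{eq:T2}
\end{align}
Since $u$ has compact support, (b) shows that its mass is equal to $M$ at all times.

\begin{proof}[Proof of Corollary \ref{cor}]
The quantity \eqref{eq:ustar} is at most $M/d^2$. So \eqref{eq:T1} gives
$$0\le\ell(t+\tau)-\ell(t)\le CM^{1/2}\tau^{1/6},$$
and $\ell$ is continuous. Statement (i) is \eqref{eq:T1}--\eqref{eq:T2} with $t=d=0$.

For (ii), note that $u_0^*\ge M/(9L^2)$ on $[-2L,2L]$, and that $u_0^*(x)$ is comparable to $M/x^2$ for $|x|\ge2L$. Theorem \ref{thm:2} gives the bounds on $\ell$ and the inclusion $[-L,L]\subset\supp u(t)$. Every point of $[\ell(0),\ell(t)]$ equals $\ell(s)$ for some $s\le t$, so it lies in $\supp u(t)$. The same holds on the left, and the support is an interval.
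\end{proof}

\subsection{The law at a fixed time}

We prove (i). Let $V'>V$. For small $r$ we have $\ell(t+r/V')\le\ell(t)+r$. So \eqref{eq:T2}, and \eqref{eq:ustar} with $R=d=r$, give $\bar u(r,t)\le C(V')^{1/3}r^{2/3}$. This proves the upper bound.

For the lower bound we may assume $V>0$. We then have $\bar u(R,t)\le C_1V^{1/3}R^{2/3}$ for all $R$ less than some $r_0$, with $C_1$ universal. For small $d$, we have $\ell(t+2d/V)>\ell(t)+d$. By \eqref{eq:T1}, there is therefore $R>0$ such that
$$\frac{R\,\bar u(R,t)}{(R+d)^2}>c_1\Big(\frac Vd\Big)^{1/3},$$
with $c_1$ universal. The left-hand side is at most $M/R^2$, so $R<r_0$ if $d$ is small. It is then at most $C_1(V/R)^{1/3}$, so $R\le Kd$ with $K=(C_1/c_1)^3$. Consequently
$$Kd\,\bar u(Kd,t)\ge R\,\bar u(R,t)\ge c_1V^{1/3}d^{5/3}.$$
This holds for all small $d$, and (i) is proved.

\subsection{The integrated law}

We prove (ii). Below, $C_u$ and $c_u$ may depend on $u$, $t_1$ and $t_2$, but not on $r$.

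\paragraph{Step 1: Upper bound.}
The idea is to slide the singular weight ahead of the tip. Let $0<r\le1$. By continuity of $\ell$, there are times $t_1=s_0<\dots<s_n=t_2$, with $n\le1+\Delta/r$, such that $\ell(s_{j+1})-\ell(s_j)\le r$. Set
$$z_j=\ell(s_j)+2r,\qquad Z_j(t)=\int\Phi\Big(\frac{x-z_j}r\Big)u(x,t)^qdx.$$
For $t\in[s_j,s_{j+1}]$ we have $[\ell(t)-r,\ell(t)]\subset[z_j-3r,z_j-r]$. So \eqref{eq:ode} applies to $v(x,t)=r^{-1}u(z_j+rx,t)$ on this time interval. Since $W^{1,3}(J)\subset L^\infty(J)$, we have $P[v]\ge c\,(\hat u(r,t)/r)^m$. Hence
\begin{equation}\label{eq:slide}
\log\frac{Z_j(s_{j+1})}{Z_j(s_j)}\ge\frac c{r^3}\int_{s_j}^{s_{j+1}}\hat u(r,t)^3dt.
\end{equation}
On $\supp u(s_{j+1})$ we have $|x-z_{j+1}|\le2|x-z_j|$, so $Z_{j+1}(s_{j+1})\ge\frac14Z_j(s_{j+1})$. Moreover $c|x|^{-2}\le\Phi(x)\le1$ for $|x|\ge1$, so $Z_0(t_1)\ge c_ur^2$ and $Z_{n-1}(t_2)\le C_u$. Summing \eqref{eq:slide} over $j$, we obtain
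$$\int_{t_1}^{t_2}\hat u(r,t)^3dt\le Cr^2\Delta+C_ur^3\log(2/r).$$
This proves the upper bound. Since $\bar u\le\hat u$ and $\bar u(R,t)\le M/R$, it also gives
\begin{equation}\label{eq:allR}
\int_{t_1}^{t_2}\Big(\frac{\bar u(R,t)}R\Big)^3dt\le\frac{C\Delta}R+\frac{C_u}{R^{1/2}}\qquad\mbox{for all }R>0.
\end{equation}

\paragraph{Step 2: The cost of advancing by $2r$.}
Let $\omega_r(t)=\sup_{R\ge r}\bar u(R,t)/R$. Suppose that $\ell(s')=\ell(s)+2r$, and set
$$x_0=\ell(s)+r,\qquad\lambda=u^*(x_0,s),\qquad\tau=c_2\lambda^{-3},$$
where $c_2\le c_0$ is a small universal constant. By \eqref{eq:T1}, $\ell\le x_0$ on $[s,s+\tau]$. In particular $s+\tau<s'$.

Radii smaller than $r$ do not contribute to $u^*(x_0,s)$. Proposition \ref{prop:pers}, centred at $x_0$ and started at time $s$, therefore gives for $t\in[s,s+\tau]$
$$\frac\lambda5\le\sup_{R\ge r}\frac1{R^2}\int_{x_0-R}^{x_0+R}u(t)\,dx\le\omega_r(t).$$
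The second inequality holds because $\ell(t)\le x_0$. Thus $\int_s^{s'}\omega_r^3\,dt\ge c_2/125$. The interval $[t_1,t_2]$ contains $\lfloor\Delta/2r\rfloor$ such intervals $[s,s']$ with disjoint interiors, so
\begin{equation}\label{eq:cost}
\int_{t_1}^{t_2}\omega_r^3\,dt\ge c\Big(\frac\Delta{2r}-1\Big).
\end{equation}

\paragraph{Step 3: Lower bound.}
It remains to discard the large radii in $\omega_r$. Let $K\ge1$ and $R_j=2^jKr$. Since $R\mapsto R\,\bar u(R,t)$ is non-decreasing,
$$\omega_r(t)^3\le\frac{K^3}{r^3}\,\bar u(Kr,t)^3+64\sum_{j\ge1}\Big(\frac{\bar u(R_j,t)}{R_j}\Big)^3.$$
We integrate in time, use \eqref{eq:allR} and \eqref{eq:cost}, and multiply by $r$:
$$\frac c2\Delta-cr\le\frac{K^5}{(Kr)^2}\int_{t_1}^{t_2}\bar u(Kr,t)^3dt+\frac{C\Delta}K+C_ur^{1/2}.$$
We fix a universal $K$ such that $C/K\le c/4$, and let $r\to0$. This proves the lower bound, and Theorem \ref{thm:3}. \qed

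\appendix

\section{Proof of Lemma \ref{lem:two}}\label{app:A}

\paragraph{Step 1: A model integral.}
Let $\kappa\in C_c^3(J\times J)$, and let $H$ be a continuous function on $[0,\infty)^2$ of the form
\begin{equation}\label{eq:H}
H(\xi,\eta)=c_1\xi^3+c_2\eta^3+c_3(\xi+\eta)(\xi-\eta)^2+H^\flat(\xi,\eta),
\end{equation}
with $|c_i|\le K$ and $|H^\flat|\le K|\xi-\eta|^3$. We claim that, for non-negative $v\in W^{2/3,3}(J)$,
\begin{equation}\label{eq:model}
\Big|\fp\iint\frac{\kappa(x,y)H(v(x),v(y))}{h^3}\Big|\le CK\|\kappa\|_{C^3}\|v\|^3_{W^{2/3,3}(J)},
\end{equation}
and that this finite part depends continuously on $v$.

By Taylor's formula,
$$\int_{|h|>\delta}\frac{\kappa(x,y)}{h^3}\,dy=\frac2\delta\,\partial_y\kappa(x,x)+k(x)+o(1)$$
uniformly in $x$, with $|k|\le C\|\kappa\|_{C^3}$. So the first term of \eqref{eq:H} contributes $c_1\int kv^3dx$. The second term is treated in the same way.

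The third term is symmetric in $(\xi,\eta)$. We may thus replace $\kappa$ by its antisymmetric part, which is $O(|h|)$. The integrands coming from the last two terms are then bounded by
$$CK\|\kappa\|_{C^3}\Big(v(x)^3+v(y)^3+\frac{|v(x)-v(y)|^3}{|h|^3}\Big).$$
The integral of the bracket over $J\times J$ is comparable to $\|v\|^3_{W^{2/3,3}(J)}$. This proves \eqref{eq:model}. Continuity follows by dominated convergence, since the bracket converges in $L^1(J\times J)$ when $v$ converges in $W^{2/3,3}(J)$.

\paragraph{Step 2: The functions involved.}
Every continuous $H$ which is homogeneous of degree $3$ and smooth in $(0,\infty)^2$ has the form \eqref{eq:H}. It suffices to choose $c_1,c_2,c_3$ so as to match the second order Taylor polynomial of $H(1,\cdot)$ at $1$. The constant $K$ is then controlled by $\|H(1,\cdot)\|_{C^3[1/2,2]}$ and $\sup_{[0,1]^2}|H|$.

This applies to $a^3b$ in the variables $(\xi,\eta)=(a^{4/3},b^{4/3})$, and to $a^2b^{1+q}$ in the variables $(\xi,\eta)=(a^{m/3},b^{m/3})$, with $K\le C$. Next, the inequality $t|t^q-1|\le Cq(1+t^{5/4})$ for $t\ge0$ gives
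\begin{equation}\label{eq:FGA}
|F|+|G|+|A|\le Cq\,\big(a^m+a^{m-5/4}b^{5/4}\big).
\end{equation}
Away from the axes, $F$ and $G$ depend smoothly on $q$, and they vanish for $q=0$. So they have the form \eqref{eq:H} in the variables $(a^{m/3},b^{m/3})$, with $K\le Cq$. The same is true of $A=F-F(a,a)-\rho$, because \eqref{eq:rho} implies $|\rho|\le Cq|\xi-\eta|^3$.

\paragraph{Step 3: The near part.}
Fix $\chi\in C_c^\infty(J)$ with $0\le\chi\le1$ and $\chi=1$ on $[-5/2,5/2]$. We split each integral by writing
$$1=\chi(x)\chi(y)+\big(1-\chi(x)\chi(y)\big).$$
In the first part, the antisymmetry of $A$ allows us to replace $\phi(x)A$ by $\frac12(\phi(x)-\phi(y))A$. All the terms are then of the form \eqref{eq:model}, where $\kappa$ is $\chi(x)\chi(y)$ times one of
$$\phi(x),\qquad\frac{B_\phi}h,\qquad\frac{\phi(x)-\phi(y)}{2h},\qquad\phi'(x).$$
In each case $\|\kappa\|_{C^3}\le C\|\phi\|_{C^4}$. We take $v=u^{4/3}$ for $\mathcal J_\phi$, and $v=w$ for $\mathcal S_\phi$ and $\mathcal E_\phi$.

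\paragraph{Step 4: The far part.}
In the second part, the integrands vanish unless one variable lies in $[-2,2]$ and the other lies outside $[-5/2,5/2]$. Exchanging them if necessary, we call the first one $x$, so that $|h|\ge c\jp y$. Up to the factor $C\|\phi\|_{C^4}$, the integrand of $\mathcal J_\phi$ is bounded by $a^3b\jp y^{-3}$. Its integral is at most
$$C\int_Ju^4\,dx+C\Big(\int u\jp y^{-3}dy\Big)^4.$$
Up to the same factor, and by \eqref{eq:FGA}, the integrands of $\mathcal S_\phi$ and $q^{-1}\mathcal E_\phi$ are bounded by
$$\big(a^m+a^{m-5/4}b^{5/4}\big)\jp y^{-3}+a^{m-2}b^2\jp y^{-4}\le C\big(a^m\jp y^{-3/2}+b^m\jp y^{-5}\big),$$
where we used Young's inequality. The integral of the right-hand side is at most $C\mathcal N[w]$. This proves the two estimates.

\paragraph{Step 5: Continuity.}
The far parts converge by dominated convergence, with the majorants of Step 4. The near parts of $\mathcal S_\phi$ and $\mathcal E_\phi$ converge by Step 1. Finally $W^{3/4,3}(J)\subset L^\infty(J)$, and $s\mapsto s^{4/m}$ is locally Lipschitz. So $(u^k)^{4/3}$ converges uniformly on $J$ and is bounded in $W^{3/4,3}(J)$. It therefore converges in $W^{2/3,3}(J)$, and Step 1 applies to $\mathcal J_\phi$ as well. \qed

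\section{Proof of Lemma \ref{lem:GN}}\label{app:B}

The first inequality is the usual interpolation between $L^3$ and $W^{1,3}$. For the other two, let $U=\max u$, so that $U^m\le CX$. Since $|w(x)-w(y)|\le X^{1/3}|x-y|^{2/3}$, we have $w\ge\frac12\max w$ on an interval of length at least $cU^{m/2}X^{-1/2}$. Hence $N\ge cU^{1+m/2}X^{-1/2}$, that is,
$$U^{5+q}\le CXN^2.$$
The second inequality follows from this and from $\|w\|^3_{L^3}\le U^{m-1}N$. For the third, we write $u^{4/3}=w^{4/m}$ and obtain
$$\|u^{4/3}\|^3_{W^{2/3,3}}\le CU^{4-m}\|w\|^3_{W^{2/3,3}}\le CU^{(5-2q)/3}X^{2/3}N^{1/3}\le CX^\theta N^\nu.\qquad\qed$$

\end{document}
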